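\documentclass[prb,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Linking free energy and non-$XY$ multicriticality of the
three-dimensional ${\mathbb Z}_2$ gauge Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multicritical point of the three-dimensional ${\mathbb Z}_2$ gauge
Higgs model has been conjectured to belong to the $XY$ universality
class, and its measured exponents are compatible with this conjecture.
We test the conjecture using only local energy operators. Inside the
deconfined phase we take two linked rings, and shift the couplings into
the Higgs regime in one and into the confining regime in the other. We
prove that their interaction free energy tends to $\ln 2$ for large
rings, however small the shifts, and we bound the finite-size
correction by a local measure of the energy correlations. In the $XY$
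model the corresponding effect is bounded by a twist free energy, which
vanishes at large distances in the paramagnetic phase. Given the
accepted phase diagram and ordinary scaling with a single diverging
length, the multicritical energy correlations are therefore not those
of the $XY$ class. This holds even if the $XY$ fields and the O(2)
current are allowed to be arbitrarily nonlocal in the gauge variables.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Coupling Ising matter to an Ising gauge field on the cubic lattice
gives the three-dimensional (3D) ${\mathbb Z}_2$ gauge Higgs
model~\cite{Wegner,BDI,FS}, the classical counterpart of the toric code
in a magnetic field~\cite{Kitaev,TKPS}. Its deconfined phase is bounded
by two lines of Ising transitions, where either charges or fluxes
condense. Duality exchanges these lines. Simulations indicate that they
join on the self-dual line at a multicritical point (MCP), from which a
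short first-order line emerges~\cite{TKPS,SSN}.

The nature of the MCP is disputed. Bonati, Pelissetto, and
Vicari~\cite{BPV} proposed that it is controlled by the $XY$ fixed
point of a Landau-Ginzburg-Wilson (LGW) theory with two scalar
fields~\cite{FN,CPV}, so that an O(2) symmetry emerges. The two
relevant renormalization-group (RG) exponents would then be
$y_1=1.7639(11)$ and $y_2=1.4888(2)$. Recent simulations with sizes up
to $L=192$ give $y_1=1.769(3)$ and $y_2=1.495(6)$, and their authors
conclude that still larger lattices are needed to decide the
issue~\cite{PG}.

Several objections to the $XY$ scenario have been raised. Somoza,
Serna, and Nahum pointed out that it ignores the mutual statistics of
charges and fluxes, and that the Ising order parameters cease to be
local at the MCP~\cite{SSN,SSN2}. A numerical search found no conserved
current~\cite{OKGR}. Dumitrescu, Niro, and Thorngren argued that gauged
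LGW models cannot reproduce the neighboring phases together with the
action of duality~\cite{DNT}, and other field theories have been put
forward~\cite{JLZW,DNT}. The proponents of the scenario maintain that
the map to the LGW fields is nonlocal, so that the current need not be
a local operator of the gauge model~\cite{Comment,Review,BV}. This
leaves a weak form of the conjecture, which does not specify how the
LGW fields are built or gauged: \emph{near the MCP, the local energy
operators have the same scaling correlations as the quadratic operators
of the $XY$ theory.}

In this paper we show that even this weak form is incompatible with the
phase diagram. We raise the couplings in a ring-shaped region of the
deconfined phase until the Higgs line is crossed, and we lower them in
a second ring until the confinement line is crossed. Let $I_{+-}$ be
the interaction free energy of the two rings. For linked rings of size
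$\ell$ we obtain
\begin{equation}
I_{+-}=\ln 2+O(e^{-\ell/\xi})\,,
\label{main}
\end{equation}
where $\xi$ is a decay length of energy correlations and the implied
constant depends only on the shape of the rings. Near the MCP the
required shifts are infinitesimal, so that Eq.~(\ref{main}) constrains
a universal scaling function. The $XY$ theory violates this constraint.

Theorems 1 and 2, which give Eq.~(\ref{main}), and the $XY$ inequality
(\ref{XYbound}) are rigorous lattice statements. Their application to
the MCP assumes the accepted phase diagram and standard scaling, as the
$XY$ scenario itself does. These assumptions are spelled out in
Sec.~\ref{multicr}. None of them refers to anyons or to nonlocal
operators.

Some ingredients have antecedents. Linked Wilson and 't Hooft loops are
a known order parameter~\cite{PK}. The two types of holes of the toric
code, and their braiding, are well understood at the solvable
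point~\cite{BK,RHG}. Our deformation arguments are modeled on those for
the topological entanglement entropy~\cite{KP,LW,SKK}, with the
Griffiths inequality in the role of strong subadditivity. What is new
is the proof that weak perturbations by local energy operators already
produce a quantized linking term, with an error bound that remains
useful in the multicritical limit.

Section~\ref{model} introduces the model with space-dependent couplings
and defines its phases. Section~\ref{linking} contains the results on
the linking free energy. In Sec.~\ref{multicr} we take the
multicritical limit and compare it with the $XY$ theory, and in
Sec.~\ref{conclu} we summarize. The Appendix verifies our definition of
the phases where convergent expansions are available.

\section{The ${\mathbb Z}_2$ gauge Higgs model}
\label{model}

\subsection{Hamiltonian, duality, and Griffiths inequality}

We work in the unitary gauge, with link variables
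$\sigma_{{\bm x},\mu}=\pm1$, plaquette products $\Pi_{{\bm x},\mu\nu}$,
and nonnegative couplings that may depend on position,
\begin{equation}
H=-\sum_{{\bm x},\mu}J_{\bm x}\,\sigma_{{\bm x},\mu}
-\sum_{{\bm x},\mu>\nu}\kappa_{\bm x}\,\Pi_{{\bm x},\mu\nu}\,.
\end{equation}
The link $({\bm x},\mu)$ and the plaquette $({\bm x},\mu\nu)$, which
extend from ${\bm x}$ in the positive directions, are said to belong to
the site ${\bm x}$. A region is a set of sites. We label links and
plaquettes by a common index $i$, call $\chi_i=\pm1$ the corresponding
variable, and call $t_i\in[0,1]$ the hyperbolic tangent of its
coupling. We set
\begin{equation}
Z={\rm Tr}\prod_i(1+t_i\chi_i)\,,\qquad f=\ln Z\,,
\label{Zdef}
\end{equation}
where Tr is the uniform average over link configurations. This differs
from the usual partition function by one factor for each coupling, and
these factors cancel in all interaction free energies below. Note that
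$Z\ge1$, since it is a polynomial in the $t_i$ with nonnegative
coefficients and constant term one.

A point of the phase diagram is written $g=(\tanh J,\tanh\kappa)$, and
points are ordered componentwise. Three corners are exactly solvable:
\begin{equation}
g_{\rm f}=(0,0)\,,\qquad g_{\rm w}=(1,1)\,,\qquad g_{\rm d}=(0,1)\,.
\end{equation}
A region with couplings $g_{\rm f}$ is called \emph{free}, and one with
couplings $g_{\rm w}$ is called \emph{wired}. A closed free or wired
layer of thickness at least two \emph{screens}: $Z$ is the product of a
factor depending on the inner couplings and one depending on the outer
couplings. Indeed, terms on opposite sides of a free layer share no
link. In a wired layer all links are frozen to $+1$, and no term
contains links from both sides.

We use the Griffiths inequalities~\cite{Griffiths,KS}. For nonnegative
couplings, expectations of products of link variables are nonnegative
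and nondecreasing in each coupling. In particular,
\begin{equation}
{\partial^2 f\over\partial t_i\,\partial t_j}\ge0\qquad(i\neq j)\,.
\label{GKS}
\end{equation}
The infinite-volume limit is taken by setting $t_i=0$ outside a growing
cube $V$. If two sets of couplings differ only in a bounded region, the
ratio of their partition functions converges. It is a ratio of two
local expectations, each bounded, at least one, and nondecreasing
in $V$.

Let $A$ and $B$ be disjoint regions, with $A$ bounded, and fix the
couplings elsewhere. For assignments $\alpha,\alpha'$ of the couplings
in $A$ and $\beta,\beta'$ of those in $B$, we define
\begin{eqnarray}
\Delta(\alpha,\alpha';\beta,\beta')&=&f(\alpha',\beta')-f(\alpha,\beta')
\nonumber\\
&&-f(\alpha',\beta)+f(\alpha,\beta)\,.
\label{Deltadef}
\end{eqnarray}
This quantity is odd under the exchange of either pair of arguments,
and is additive when a change is made in several stages.

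\medskip\noindent
{\bf Lemma 1.} \emph{If $\alpha_1\le\alpha\le\alpha'\le\alpha_2$ and
$\beta_1\le\beta\le\beta'\le\beta_2$ term by term, then}
\begin{equation}
0\le\Delta(\alpha,\alpha';\beta,\beta')\le
\Delta(\alpha_1,\alpha_2;\beta_1,\beta_2)\,.
\end{equation}

\noindent\emph{Proof.} Integrating Eq.~(\ref{GKS}) gives the first
inequality. By additivity, the right-hand side is a sum of nine
nonnegative terms, one of which is
$\Delta(\alpha,\alpha';\beta,\beta')$. $\square$
\medskip

We also need the loop representation of the model~\cite{MM,SSN}. If the
couplings equal $g_{\rm d}$ outside a bounded region deep inside $V$,
then
\begin{equation}
Z=Z_{\rm d}\prod_p{1+t_p\over2}\sum_{\gamma,\gamma'}
(-1)^{{\rm lk}(\gamma,\gamma')}
\prod_{l\in\gamma}t_l\prod_{p\in\gamma'}\tilde t_p\,.
\label{loops}
\end{equation}
Here $l$ and $p$ denote links and plaquettes, $\tilde t=(1-t)/(1+t)$,
and $Z_{\rm d}$ is the value of $Z$ for uniform couplings $g_{\rm d}$.
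The sum is over closed loop configurations $\gamma$ on the lattice and
$\gamma'$ on the dual lattice, and lk is their linking number mod 2.

To derive Eq.~(\ref{loops}), let $\gamma'$ be the set of plaquettes
with $\Pi=-1$. It is closed, and every closed $\gamma'$ arises from the
same number of link configurations. Expand the link factors in
Eq.~(\ref{Zdef}) and average over gauge transformations. Only closed
$\gamma$ survive, and Stokes' theorem gives the sign.
Equation~(\ref{loops}) displays the duality
$(t_l,t_p)\to(\tilde t_p,\tilde t_l)$, which maps the links of the site
${\bm x}$ to the plaquettes of the site $-{\bm x}$ and exchanges wired
and free regions.

\subsection{The phase diagram}
\label{phases}

We define a phase as a set of points that can be reached from a
solvable corner along a path on which the local energies are
insensitive to distant boundary conditions.

Tile the lattice with cubic \emph{blocks} of side $\ell$. For a block
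$b$, let $Q(b)$ be the cube of 27 blocks centered on it. We call
$Q(b)\setminus b$ the \emph{shell} and the complement of $Q(b)$ the
\emph{exterior}. A \emph{wall} is a union of blocks of the shell,
possibly empty. A set is \emph{monotone} in $Q(b)$ if, after reflecting
some axes, its indicator function on $Q(b)$ is nonincreasing in each
coordinate. Flat surfaces, edges, and corners are examples.

Take a monotone wall, either wired or free, and put couplings $g$ on
the rest of $Q(b)$. We define
\begin{equation}
\eta(\ell;g)=\max\left[
\left.{\partial f\over\partial t_i}\right|_{\rm wired\ ext.}-
\left.{\partial f\over\partial t_i}\right|_{\rm free\ ext.}\right],
\label{etadef}
\end{equation}
where the maximum is over such walls and over the terms $i$ belonging
to $b$. For $t_i<1$ one has
$\partial f/\partial t_i=(\langle\chi_i\rangle-t_i)/(1-t_i^2)$, so that
$\eta$ involves only local energies. By Eq.~(\ref{GKS}), \emph{any}
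change of the exterior couplings changes $\partial f/\partial t_i$ by
at most $\eta$.

A piecewise smooth path in the $g$ plane is \emph{noncritical} if
$\eta(\ell;g)\le Ce^{-\ell/\lambda}$ along it, with constants $C$ and
$\lambda$ that may depend on the path. The deconfined phase ${\cal D}$
is the set of points joined to $g_{\rm d}$ by a noncritical path. The
trivial (Higgs or confining) phase ${\cal T}$ is the set of points so
joined to $g_{\rm w}$ or to $g_{\rm f}$.

In the Appendix we show that ${\cal D}$ contains all points with small
$J$ and large $\kappa$, and that ${\cal T}$ contains all points with
small $\kappa$ or large $J$. According to the numerical
evidence~\cite{TKPS,SSN,BPV}, the two phases extend up to the Ising
lines, which meet at $\kappa^\star\approx0.7525$,
$J^\star\approx0.2258$.

\section{The linking free energy}
\label{linking}

\subsection{Rings and their interaction}

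A \emph{ring} is a rectangular box with a rectangular hole through it,
with all faces parallel to the coordinate planes. We fix two finite
families of rings in the positive octant. All rings are disjoint, their
faces have integer coordinates, and no two faces lie in the same plane.
Dilating by $6\ell$ gives two regions $R_1$ and $R_2$, which are unions
of blocks. Let $r$ be the rank mod 2 of the matrix of linking numbers
between the two families. The basic example is the Hopf link, with
$r=1$:
\begin{equation}
R_1=6\ell\,\Big\{\big([0,5)^2\setminus[1,4)^2\big)\times[2,3)\Big\}\,,
\label{Hopf}
\end{equation}
with $R_2$ the image of $R_1$ under $(x,y,z)\to(x+12\ell,z,y)$.

Choose three points $g_-\le g_0\le g_+$. For $a_1,a_2\in\{-,0,+\}$, let
$Z_{a_1a_2}$ be the partition function with couplings $g_{a_1}$ in
$R_1$, $g_{a_2}$ in $R_2$, and $g_0$ elsewhere. For $a_1,a_2=\pm$, the
interaction free energy is
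\begin{equation}
I_{a_1a_2}(\ell)=-\ln{Z_{a_1a_2}Z_{00}\over Z_{a_10}Z_{0a_2}}\,.
\label{Idef}
\end{equation}

Its limit can be guessed from Eq.~(\ref{loops}). A charge loop can run
around a Higgs ring at no cost, which gives a factor of two, as if the
ring had an ordered Ising variable. The same is true of a flux loop in
a confining ring. For two linked rings, however, the four possibilities
add up to $1+1+1-1=2$ instead of 4. The proofs below do not rely on
this picture.

We call a wall \emph{simple} if it and the rest of the shell are each
either empty or connected through faces of blocks.

\medskip\noindent
{\bf Lemma 2.} \emph{Let $R$ be a ring or a box made of blocks, whose
parallel faces are at least $2\ell$ apart.}

\emph{(a) $R$ and its complement are monotone in every $Q(b)$.}

\emph{(b) Let $R'$ be a set of the same kind, obtained from $R$ by
adding one layer of blocks to a face, and let $b$ be a block of this
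layer. Any union of blocks $R''$ with $R\subset R''\subset R'$
intersects the shell of $b$ in a simple wall.}
\medskip

\noindent\emph{Proof.} (a) In each direction, at most one plane
containing a face of $R$ cuts through $Q(b)$. Across that plane the
indicator function of $R$ can change in only one sense.

(b) Label the blocks of $Q(b)$ by ${\bm n}\in\{-1,0,1\}^3$. From any
${\bm n}\ne0$ one can reach $(-1,-1,-1)$ by lowering one coordinate at
a time without passing through $0$. It suffices to keep a nonzero
coordinate fixed until the other two equal $-1$. Hence a monotone set
intersects the shell in a connected set. By (a), this applies to $R$
and to the complement of $R'$. Each shell block in the added layer has
a neighbor in $R$ on one side and a neighbor outside $R'$ on the other,
and both neighbors are in the shell. Assigning these blocks to either
set therefore preserves connectedness. $\square$

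\subsection{Quantization}

\noindent
{\bf Theorem 1.} \emph{Let $g_-\le g_0\le g_+$, with $g_0\in{\cal D}$
and $g_\pm\in{\cal T}$. Then}
\begin{equation}
\lim_{\ell\to\infty}I_{a_1a_2}(\ell)=I^\infty_{a_1a_2}\equiv
{1-a_1a_2\over2}\;r\ln2\,.
\label{quant}
\end{equation}

We first treat wired and free rings, and then bound $I_{a_1a_2}$ in
terms of them. Let the \emph{core} $C_k\subset R_k$ be obtained by
moving every face of every ring by $2\ell$ into the ring. We consider
two kinds of differences (\ref{Deltadef}), with uniform couplings $g$
outside $A\cup B$.

(i) $(A,B)$ is $(R_1,R_2)$ or $(C_1,C_2)$. The $k$th region is switched
from $g$ to $g_{\rm w}$ if $a_k=+$, and from $g$ to $g_{\rm f}$ if
$a_k=-$.

(ii) $A=C_k$ and $B$ is the complement of $R_k$. Both are switched from
$g_{\rm f}$ to $g_{\rm w}$. We call this difference $\Gamma_k(g)$.

\medskip\noindent
{\bf Lemma 3.} \emph{As $\ell\to\infty$, the differences (i) tend to
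$-I^\infty_{a_1a_2}$ for $g\in{\cal D}$, and $\Gamma_k(g)$ tends to
zero for $g\in{\cal T}$.}
\medskip

\noindent\emph{Proof.} We begin with the solvable corners. By
screening, $\Gamma_k(g_{\rm f})=\Gamma_k(g_{\rm w})=0$.

For (i) at $g=g_{\rm d}$ we use Eq.~(\ref{loops}). Now $\gamma$ runs
with unit weight over the $N_{\rm w}$ closed configurations in the
wired rings, and $\gamma'$ over the $N_{\rm f}$ closed configurations
in the free rings. Since lk is a bilinear form over ${\mathbb Z}_2$,
the sum equals $N_{\rm w}N_{\rm f}\,2^{-\rho}$, where $\rho$ is its
rank. The form depends only on the parities of the windings around the
rings, and all parities occur. Thus $\rho=r$ if one region is wired and
the other is free, and $\rho=0$ otherwise. All other factors are
products over the rings and cancel in $\Delta$. Hence
$\Delta=-I^\infty_{a_1a_2}$ for every $\ell$.

We next bound the variation of $\Delta$ with $g$. Choose an integer
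$M\ge8$, independent of $\ell$, such that all rings lie in
$[0,M\ell/2)^3$. Let $V_j=[-2^jM\ell,2^jM\ell)^3$, and work in the
volume $V_n$ with $n\ge1$. The differential $d\Delta$ is a sum of
contributions from the individual couplings $t_i$.

Suppose that $i$ belongs to a block $b\subset V_0$. The regions $A$ and
$B$, and any two distinct rings, are separated by at least two blocks.
So $Q(b)$ meets at most one ring, and one of the two regions, say $B$,
lies in the exterior of $b$. Group the four terms of $\Delta$ into two
pairs, whose members differ only in $B$. If $b$ is wired or free in a
pair, $t_i$ does not vary there. Otherwise, by Lemma 2(a), $Q(b)$ has
couplings $g$ apart from a monotone wall, and the pair contributes at
most $\eta(\ell;g)|dt_i|$.

If $i$ belongs to $V_j\setminus V_{j-1}$, we repeat the argument with
blocks of side $2^j\ell$. The cube $Q(b)$ then misses all rings, and
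the outside of $V_n$ acts as a free monotone wall. Since $V_j$ contains
$48M^3(2^j\ell)^3$ terms, we obtain
\begin{equation}
|d\Delta|\le96M^3\sum_{j\ge0}(2^j\ell)^3\,\eta(2^j\ell;g)\,|dg|\,,
\end{equation}
uniformly in $n$. The integral of the right-hand side along a
noncritical path vanishes as $\ell\to\infty$. $\square$
\medskip

\noindent\emph{Proof of Theorem 1.} Call a part of $R_1$ \emph{hard} if
it is wired for $a_1=+$, or free for $a_1=-$. We consider five
assignments of the couplings in $R_1$:
\begin{center}
\begin{tabular}{l|ccccc}
 & $\alpha_0$ & $\alpha_R$ & $\alpha_C$ & $\alpha_{RC}$ & $\alpha_H$\\
\hline
in $C_1$ & $g_0$ & $g_{a_1}$ & hard & hard & hard\\
in $R_1\setminus C_1$ & $g_0$ & $g_{a_1}$ & $g_0$ & $g_{a_1}$ & hard
\end{tabular}
\end{center}
We define $\beta_0,\dots,\beta_H$ in $R_2$ in the same way, and set
\begin{equation}
U_S=a_1a_2\,\Delta(\alpha_0,\alpha_S;\beta_0,\beta_S)\,,
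\quad S=R,C,RC,H\,.
\end{equation}
Then $I_{a_1a_2}=-a_1a_2U_R$. Lemma 1 gives $U_R\le U_H$ and
$U_C\le U_{RC}$. By additivity,
\begin{eqnarray}
a_1a_2(U_{RC}-U_R)&=&\Delta(\alpha_R,\alpha_{RC};\beta_0,\beta_{RC})
\nonumber\\
&&+\,\Delta(\alpha_0,\alpha_R;\beta_R,\beta_{RC})\,.\qquad
\end{eqnarray}
In the first term on the right, the couplings in $R_1\setminus C_1$
equal $g_{a_1}$ throughout. One monotone change takes place in $C_1$
and the other outside $R_1$. By Lemma 1, its absolute value is at most
$\Gamma_1(g_{a_1})$. Likewise, the second term is bounded by
$\Gamma_2(g_{a_2})$. Therefore
\begin{equation}
U_C-\Gamma_1(g_{a_1})-\Gamma_2(g_{a_2})\le U_R\le U_H\,.
\label{sandwich}
\end{equation}
By Lemma 3, both bounds tend to $-a_1a_2I^\infty_{a_1a_2}$. $\square$

\subsection{Finite-size corrections}

Theorem 1 takes $\ell\to\infty$ at fixed couplings, whereas the
multicritical limit is taken at a fixed ratio of $\ell$ to the
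correlation length. We must therefore determine on which scale the
limit (\ref{quant}) is reached. We do so using only couplings between
$g_-$ and $g_+$, which are all close to the MCP in our application.

Take a simple wall with uniform couplings $g_-$ or $g_+$, and put $g_0$
on the rest of the shell. Let $A$ be the central block and $B$ the
exterior, and define
\begin{equation}
\epsilon(\ell)=\max\,\Delta(g_-,g_+;g_-,g_+)\,,
\label{epsdef}
\end{equation}
where the maximum is over the finitely many such walls. This is an
integrated connected correlation of energy operators at distances
larger than $\ell$. Its geometry is chosen so that neither topological
order nor symmetry breaking obstructs its decay. A sphere drawn in the
shell meets the $g_0$ region in a disk or a sphere, and the wall is in
one piece.

\medskip\noindent
{\bf Theorem 2.} \emph{There is a number $N$, depending only on the
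shape of the rings, such that for all $g_-\le g_0\le g_+$ and all
$\ell$}
\begin{equation}
|I_{a_1a_2}(2\ell)-I_{a_1a_2}(\ell)|\le N\epsilon(\ell)\,.
\label{doubling}
\end{equation}
\emph{Under the hypotheses of Theorem 1, it follows that}
\begin{equation}
|I_{a_1a_2}(\ell)-I^\infty_{a_1a_2}|\le
N\sum_{j\ge0}\epsilon(2^j\ell)\,.
\label{rate}
\end{equation}

\noindent\emph{Proof.} We dilate the rings one block at a time. For
each axis in turn, we move every face perpendicular to it from its
coordinate $x$ to $2x$, in steps of $\ell$, starting from the largest
$x$. The order of the faces is preserved, and parallel faces stay at
least $6\ell$ apart. Each step adds or removes a layer, and we do this
block by block. The total number $N$ of block moves does not depend on
$\ell$ or on the couplings.

Consider the move of a block $b$ of, say, $R_1$. Its couplings change
between $g_0$ and $g_{a_1}$, which affects only $Z_{a_1a_2}$ and
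$Z_{a_10}$ in Eq.~(\ref{Idef}). Up to a sign, the change of
$I_{a_1a_2}$ is thus the difference (\ref{Deltadef}) in which $b$ is
switched from $g_0$ to $g_{a_1}$ and $R_2$ from $g_0$ to $g_{a_2}$. The
region $R_2$ lies in the exterior of $b$. By Lemma 2(b), the shell has
couplings $g_0$ apart from a simple wall with couplings $g_{a_1}$. All
other couplings lie between $g_-$ and $g_+$. By Lemma 1, the change is
at most $\epsilon(\ell)$.

Summing over the moves gives Eq.~(\ref{doubling}). Summing over the
scales $2^j\ell$ and using Theorem 1 gives Eq.~(\ref{rate}). $\square$
\medskip

In particular, suppose that $\epsilon(\ell)\le e^{-\ell/\xi}$ for all
$\ell\ge\xi$. Then Eq.~(\ref{rate}) gives the precise form of
Eq.~(\ref{main}),
\begin{equation}
|I_{a_1a_2}(\ell)-I^\infty_{a_1a_2}|\le2Ne^{-\ell/\xi}
\qquad(\ell\ge\xi)\,.
\label{exprate}
\end{equation}
The constants $C$ and $\lambda$ of Sec.~\ref{phases} do not appear, so
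their behavior near the MCP is immaterial.

\section{Multicritical behavior}
\label{multicr}

\subsection{Multicritical scaling limit}

We use the scaling fields of Ref.~\onlinecite{BPV},
\begin{eqnarray}
u_1&=&J+{1\over2}\ln\tanh\kappa\,,\\
u_2&=&J^\star-J+{1\over2}\ln{\tanh\kappa\over\tanh\kappa^\star}\,,
\end{eqnarray}
and set $\nu=1/y_2$ and $\phi=y_1/y_2>1$. Near the MCP, the Ising lines
are $u_1=\pm X_cu_2^\phi$ with $u_2>0$, and the deconfined phase lies
between them.

Let $g_0$ be the self-dual point with $u_1=0$ and $u_2=u>0$. We obtain
$g_\pm$ from it by the shift $J\to J\pm\delta$ at fixed $\kappa$, and
we choose
\begin{equation}
\delta=Xu^\phi\,,\qquad \ell=\lceil s\,u^{-\nu}\rceil\,,
\label{scal}
\end{equation}
with $X>X_c$. The points $g_\pm$ have $u_1=\pm\delta$ and
$u_2=u\mp\delta\approx u$. The scaling limit is $u\to0$ at fixed $X$
and $s$. We make two assumptions.

\medskip
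(A1) \emph{Phase diagram.} For some $X$ and all small $u$, one has
$g_0\in{\cal D}$ and $g_\pm\in{\cal T}$.

(A2) \emph{Single length scale.} For this $X$ there is a constant $c$
such that, for all small $u$, $\epsilon(\ell)\le e^{-\ell/\xi}$ for all
$\ell\ge\xi$, with $\xi=c\,u^{-\nu}$.
\medskip

Assumption (A1) says that each of the three points can be reached from
the appropriate corner along some path that avoids bulk and surface
transitions. Assumption (A2) says that energy correlations decay on the
scale $u^{-\nu}$. It is itself a prediction of the $XY$ scenario.
There, $\epsilon$ is a dimensionless combination of singular free
energies, and all modes at $g_0$ and $g_\pm$ have masses of order
$u^\nu$. The cubic anisotropy generates a second length only near the
first-order line, which we do not approach.

From now on we take the Hopf link (\ref{Hopf}) and consider
\begin{equation}
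\Lambda=I_{+-}-I_{++}=\ln{Z_{++}Z_{0-}\over Z_{+-}Z_{0+}}\,.
\label{Lambda}
\end{equation}
Applying Eq.~(\ref{exprate}) to both terms gives the following result.

\medskip\noindent
{\bf Theorem 3.} \emph{Under (A1) and (A2), for all $s\ge c$ and all
small $u$,}
\begin{equation}
|\Lambda-\ln2|\le4Ne^{-s/c}\,.
\label{gaugeresult}
\end{equation}
\emph{In particular, any scaling limit of $\Lambda$ tends to $\ln2$ as
$s\to\infty$.}

\subsection{Multicritical $XY$ theory}

The $XY$ fixed point and its two relevant perturbations are realized by
the lattice model
\begin{equation}
H_{XY}=-K\sum_{\langle{\bm x}{\bm y}\rangle}
\cos(\theta_{\bm x}-\theta_{\bm y})
-\sum_{\bm x}h_{\bm x}\cos2\theta_{\bm x}\,.
\label{HXY}
\end{equation}
In the scenario of Ref.~\onlinecite{BPV}, $u_1$ couples to the spin-two
operator $\varphi_1^2-\varphi_2^2$ and $u_2$ to
$\varphi_1^2+\varphi_2^2$. Thus $h\propto u_1$ and $K_c-K\propto u_2$.
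Our geometry corresponds to the isotropic paramagnet, with
$h_{\bm x}=a_kh$ in $R_k$ and $h_{\bm x}=0$ elsewhere, where $h>0$. Let
$\Lambda_{XY}$ be the quantity (\ref{Lambda}) for this model.

Let $Z_{\rm fix}(\psi)$ be the partition function of the isotropic
model with the spins frozen at $\theta=0$ in $R_1$ and at $\theta=\psi$
in $R_2$.

\medskip\noindent
{\bf Lemma 4.} \emph{For all $K,h\ge0$ and all $\ell$, in any finite
volume with free boundary conditions,}
\begin{equation}
\Lambda_{XY}\le\Upsilon\equiv
\ln{Z_{\rm fix}(0)\over Z_{\rm fix}(\pi/2)}\,.
\label{XYbound}
\end{equation}

\noindent\emph{Proof.} A global rotation by $\pi/2$ gives
$Z_{0-}=Z_{0+}$. Therefore $\Lambda_{XY}=\ln[Z(0)/Z(\pi/2)]$, where
$Z(\psi)$ has the anisotropy $h\cos2\theta_{\bm x}$ in $R_1$ and
$h\cos2(\theta_{\bm x}-\psi)$ in $R_2$.

We use the inequality of Messager, Miracle-Sole, and
Pfister~\cite{MMP}. For a Hamiltonian
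$-\sum_mK_m\cos(m\cdot\theta-\psi_m)$, with integer vectors $m$ and
$K_m\ge0$, it states that
\begin{equation}
\langle\cos(m\cdot\theta-\psi_m)\rangle_{\{\psi\}}\le
\langle\cos(m\cdot\theta)\rangle_{\{\psi=0\}}\,.
\label{MMP}
\end{equation}
Add to the Hamiltonian the terms $-w\cos\theta_{\bm x}$ in $R_1$ and
$-w\cos(\theta_{\bm x}-\psi)$ in $R_2$. By Eq.~(\ref{MMP}),
$\ln[Z(0)/Z(\pi/2)]$ is nondecreasing in $w\ge0$. It equals
$\Lambda_{XY}$ at $w=0$ and tends to $\Upsilon$ as $w\to\infty$.
$\square$
\medskip

The quantity $\Upsilon$ is the free energy of a twist, of the kind that
defines the helicity modulus~\cite{FBJ}. It is RG invariant, and it
vanishes in the paramagnetic phase when the frozen regions are many
correlation lengths apart. We take this standard property of the $XY$
class as given:
\begin{equation}
\lim_{s\to\infty}\;\limsup_{u\to0}\;\Upsilon=0\,.
\label{notwist}
\end{equation}

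Equations (\ref{gaugeresult}), (\ref{XYbound}), and (\ref{notwist})
give our main conclusion. For every sufficiently large fixed $s$,
\begin{equation}
\liminf_{u\to0}\,(\Lambda-\Lambda_{XY})\ge{1\over2}\ln2\,.
\label{nogo}
\end{equation}
\emph{The singular free energy of the gauge model, as a functional of
its relevant scaling fields, is not that of the multicritical $XY$
theory.} No choice of the nonuniversal normalizations of $u_1$ and
$u_2$ removes the discrepancy. If the O(2) symmetry of the LGW theory
were present, it would rotate a Higgs ring into a confining ring, at no
cost when the other ring is far away. In the gauge model the cost is
$\ln2$.

The LGW fields and the O(2) current are never expressed in terms of the
gauge variables in this argument, so their nonlocality~\cite{Comment}
does not affect it. Gauging a finite subgroup of O(2) with a flat gauge
field, or adding a decoupled topological sector, does not help either.
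In infinite space these operations leave the correlations of invariant
local operators, and hence $\Lambda_{XY}$, unchanged.

A similar bound holds for any short-range spin model perturbed inside
the rings. Let $G(\tau_1,\tau_2)$ be the partition function of the
unperturbed model with the spins of $R_k$ frozen in the configuration
$\tau_k$. Then
$Z_{a_1a_2}=\sum_{\tau_1,\tau_2}p_{a_1}(\tau_1)\,q_{a_2}(\tau_2)\,
G(\tau_1,\tau_2)$ with positive weights $p$ and $q$. Comparing the
numerator and the denominator of Eq.~(\ref{Idef}) term by term gives
\begin{equation}
|I_{a_1a_2}|\le\sup\,\ln
{G(\tau_1,\tau_2)\,G(\tau_1',\tau_2')\over
G(\tau_1,\tau_2')\,G(\tau_1',\tau_2)}\,.
\end{equation}
The right-hand side is a Casimir interaction between frozen bodies.
Theorem 3 thus excludes any LGW description in which the deconfined
phase is a paramagnet that screens this interaction on the scale of its
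correlation length.

\subsection{Scaling of the energy cumulants}

The discrepancy can be stated in terms of the \emph{homogeneous} model
on the self-dual line. We define the rescaled link energies of the
rings and their generating function,
\begin{eqnarray}
E_k&=&\delta\sum_{{\bm x}\in R_k,\,\mu}
\big(\sigma_{{\bm x},\mu}-\langle\sigma_{{\bm x},\mu}\rangle\big)\,,\\
{\cal M}(z_1,z_2)&=&\big\langle e^{z_1E_1+z_2E_2}\big\rangle\,,
\end{eqnarray}
with averages taken at $g_0$. In the $XY$ model, $E_k$ is the centered
sum of $h\cos2\theta_{\bm x}$ over $R_k$. Here we use one more standard
scaling property, the finiteness of the singular free energy of the
rings.

\medskip
(A3) In both models, ${\cal M}$ stays bounded in the scaling limit for
real $z_1,z_2\in[-2,2]$.

\medskip\noindent
{\bf Corollary.} \emph{Assume (A1)--(A3) and Eq.~(\ref{notwist}). For
every sufficiently large $s$, there is a joint cumulant of $E_1$ and
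$E_2$, of finite order, whose difference from its $XY$ counterpart does
not vanish as $u\to0$.}
\medskip

\noindent\emph{Proof.} Suppose that all these differences vanish. Since
$|{\cal M}(z_1,z_2)|\le{\cal M}({\rm Re}\,z_1,{\rm Re}\,z_2)$, Cauchy's
estimate bounds the coefficient of $z_1^nz_2^m$ by a constant times
$2^{-n-m}$, uniformly in $u$. Moments are polynomials in the cumulants,
so each coefficient of ${\cal M}-{\cal M}_{XY}$ tends to zero. Hence
${\cal M}-{\cal M}_{XY}\to0$ for $|z_1|,|z_2|\le1$. For real arguments
both functions are at least one, by Jensen's inequality. Moreover,
\begin{equation}
\Lambda=\ln{{\cal M}(1,1)\,{\cal M}(0,-1)\over
{\cal M}(1,-1)\,{\cal M}(0,1)}\,.
\end{equation}
Thus $\Lambda-\Lambda_{XY}\to0$, which contradicts Eq.~(\ref{nogo}).
$\square$
\medskip

Finally, under (A1) and (A2), Eq.~(\ref{exprate}) for $I_{+-}$ is a sum
rule for the second cumulant,
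\begin{equation}
\int_0^1\!dz_1\int_{-1}^0\!dz_2\,
\langle E_1E_2\rangle^{\rm conn}_{z_1,z_2}=\ln2+O(e^{-s/c})\,,
\label{sumrule}
\end{equation}
where the average is taken with link coupling $J+z_k\delta$ in $R_k$.
The leading term involves no critical exponent or nonuniversal
amplitude, and it receives no scaling corrections in powers of $u$.

\section{Conclusions}
\label{conclu}

We have shown that the mutual statistics of the 3D ${\mathbb Z}_2$
gauge Higgs model is encoded in the correlations of its local energy
operators. Higgs and confining rings immersed in the deconfined phase
interact with free energy $r\ln2$, where $r$ is the rank mod 2 of their
linking matrix. This holds throughout the phases defined in
Sec.~\ref{phases}, and the limit is reached on the decay length of the
energy correlations.

Given the accepted phase diagram and ordinary scaling, the linking term
survives in the multicritical limit, whereas it is absent from the $XY$
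theory. This excludes the scenario of Ref.~\onlinecite{BPV}, including
its nonlocal version~\cite{Comment}. We have not proved the scaling
assumptions, or the existence of the MCP. With the accepted phase
diagram, retaining $XY$ scaling functions would require the failure of
(A2), that is, a second length in the energy correlations that diverges
faster than $u^{-\nu}$. The $XY$ theory has no such length in this
region.

We have not computed $y_1$ and $y_2$, and our results do not say how
close to the $XY$ values they can be. They show that agreement of these
two exponents, however accurate, does not identify the universality
class. The sum rule (\ref{sumrule}) is a condition that any field
theory of the MCP, such as those of Refs.~\onlinecite{JLZW,DNT}, must
satisfy.

\appendix*

\section{The phases near the solvable corners}

We show that $\eta(\ell;g)$ decays exponentially, uniformly in $g$, in
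the regions listed in Sec.~\ref{phases}. The expansions are
classical~\cite{OS,FS,MM}, and we only need to check that walls do not
spoil them. Below, $c_0$ denotes constants independent of $\ell$.

\emph{Small $\kappa$ or large $J$.} Combine the three links that end at
a site into one variable. A wired site ${\bm x}$ imposes
$\sigma_{{\bm x},\mu}=1$ and
$\sigma_{{\bm x}+\hat\mu,\nu}=\sigma_{{\bm x}+\hat\nu,\mu}$. Each of
these constraints, and each link term, involves only one of the new
variables. These are therefore coupled only by the plaquettes with
coupling $\kappa$. For small $\kappa$ and any $J$, the usual
high-temperature expansion about a product measure converges and gives
the exponential bound on $\eta$. Duality gives the same bound for large
$J$ and any $\kappa$.

\emph{Small $J$ and large $\kappa$.} By screening, we may replace the
exterior by a single layer $O$ of blocks, with couplings $g_{\rm d}$
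beyond it, and use Eq.~(\ref{loops}). Let $P$ be the wall. The wired
set $W$ and the free set $F$ are each empty or equal to $P$, $O$, or
$P\cup O$. Since $P$ is monotone, each of these is topologically a ball
or a ball with one cavity, and its blocks are locally connected through
faces. Two properties follow. Every closed loop of wired links bounds a
surface of wired plaquettes. Two endpoints of wired links at distance
$d$ are joined by at most $c_0d$ wired links. The dual statements hold
for $F$.

Split the part of $\gamma$ outside $W$, and the part of $\gamma'$
outside $F$, into connected components, which we call polymers. A
polymer $\omega$ of size $|\omega|$ is a union of loops and of paths
ending on $W$ (or on $F$). It can be closed within $W$ (or $F$) by
adding at most $c_0|\omega|$ links. By the first property, linking
numbers do not depend on the closure. Up to explicit factors, $Z$ is
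then the partition function of a polymer gas. The weights $v(\omega)$
are $(\tanh J)^{|\omega|}$ or $e^{-2\kappa|\omega|}$. The pair factors
$1+\zeta(\omega,\omega')$ equal $0$ for touching polymers of the same
type, $-1$ for polymers with odd linking number, and $1$ otherwise.

Two closed curves can be linked only if each enters the bounding box of
the other. Hence at most $|\omega|\,c_0^{\,n}$ polymers of size $n$
interact with $\omega$. For small $J$ and large $\kappa$, this gives
\begin{equation}
\sum_{\omega'}|v(\omega')\,\zeta(\omega,\omega')|\,e^{2|\omega'|}
\le|\omega|\,.
\label{KPcond}
\end{equation}
For $|1+\zeta|\le1$, condition (\ref{KPcond}) implies that the cluster
expansion of $\ln Z$ converges absolutely, also for complex weights. It
also implies that the clusters containing $\omega$ with total size at
least $n$ contribute at most
$|v(\omega)|e^{2|\omega|-n}$~\cite{KoP,Ueltschi}.

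The diameter of a cluster is at most $c_0$ times its size. Clusters
that contain a term $i$ of the central block and have size below
$\ell/c_0$ are therefore the same for wired and free exteriors. The
remaining ones give an exponentially small contribution to $f$ and, by
Cauchy's estimate, to $\partial f/\partial t_i$. This is the required
bound on $\eta$.

\begin{thebibliography}{99}

\bibitem{Wegner} F. J. Wegner, J. Math. Phys. {\bf 12}, 2259 (1971).

\bibitem{BDI} R. Balian, J. M. Drouffe, and C. Itzykson, Phys. Rev. D
{\bf 11}, 2098 (1975).

\bibitem{FS} E. Fradkin and S. H. Shenker, Phys. Rev. D {\bf 19}, 3682
(1979).

\bibitem{Kitaev} A. Yu. Kitaev, Ann. Phys. {\bf 303}, 2 (2003).

\bibitem{TKPS} I. S. Tupitsyn, A. Kitaev, N. V. Prokof'ev, and
P. C. E. Stamp, Phys. Rev. B {\bf 82}, 085114 (2010).

\bibitem{SSN} A. M. Somoza, P. Serna, and A. Nahum, Phys. Rev. X
{\bf 11}, 041008 (2021).

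\bibitem{BPV} C. Bonati, A. Pelissetto, and E. Vicari, Phys. Rev. B
{\bf 105}, 165138 (2022), arXiv:2112.01824.

\bibitem{FN} M. E. Fisher and D. R. Nelson, Phys. Rev. Lett. {\bf 32},
1350 (1974).

\bibitem{CPV} P. Calabrese, A. Pelissetto, and E. Vicari, Phys. Rev. B
{\bf 67}, 054505 (2003).

\bibitem{PG} O. Paz and S. Gazit, arXiv:2612.02605.

\bibitem{SSN2} P. Serna, A. M. Somoza, and A. Nahum, Phys. Rev. B
{\bf 110}, 115102 (2024).

\bibitem{OKGR} L. Oppenheim, M. Koch-Janusz, S. Gazit, and Z. Ringel,
Phys. Rev. Research {\bf 6}, 043322 (2024).

\bibitem{DNT} T. T. Dumitrescu, P. Niro, and R. Thorngren,
arXiv:2602.23420.

\bibitem{JLZW} W. Ji, R. A. Lanzetta, Z. Zhou, and C. Wang,
Phys. Rev. Lett. {\bf 137}, 086505 (2026), arXiv:2601.20945.

\bibitem{Comment} C. Bonati, A. Pelissetto, and E. Vicari,
arXiv:2401.10563.

\bibitem{Review} C. Bonati, A. Pelissetto, and E. Vicari, Phys. Rep.
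{\bf 1133}, 1 (2025).

\bibitem{BV} C. Bonati and E. Vicari, arXiv:2602.15418.

\bibitem{PK} J. Preskill and L. M. Krauss, Nucl. Phys. B {\bf 341}, 50
(1990).

\bibitem{BK} S. B. Bravyi and A. Yu. Kitaev, arXiv:quant-ph/9811052.

\bibitem{RHG} R. Raussendorf, J. Harrington, and K. Goyal, New J. Phys.
{\bf 9}, 199 (2007).

\bibitem{KP} A. Kitaev and J. Preskill, Phys. Rev. Lett. {\bf 96},
110404 (2006).

\bibitem{LW} M. Levin and X.-G. Wen, Phys. Rev. Lett. {\bf 96}, 110405
(2006).

\bibitem{SKK} B. Shi, K. Kato, and I. H. Kim, Ann. Phys. {\bf 418},
168164 (2020).

\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478
(1967).

\bibitem{KS} D. G. Kelly and S. Sherman, J. Math. Phys. {\bf 9}, 466
(1968).

\bibitem{MM} R. Marra and S. Miracle-Sole, Commun. Math. Phys.
{\bf 67}, 233 (1979).

\bibitem{MMP} A. Messager, S. Miracle-Sole, and C. Pfister,
Commun. Math. Phys. {\bf 58}, 19 (1978).

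\bibitem{FBJ} M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A
{\bf 8}, 1111 (1973).

\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110}, 440
(1978).

\bibitem{KoP} R. Koteck\'y and D. Preiss, Commun. Math. Phys.
{\bf 103}, 491 (1986).

\bibitem{Ueltschi} D. Ueltschi, Moscow Math. J. {\bf 4}, 511 (2004).

\end{thebibliography}

\end{document}
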